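\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cU{{\mathcal U}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{longEx}[thm]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{longRem}[thm]{Remark}

\title{Coarse entropy of arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coarse entropy of a metric space takes only the values zero and infinity. Geller, Misiurewicz and Sawicki determined which value occurs when the space has bounded geometry or is quasigeodesic. We determine it for every metric space. The coarse entropy vanishes if and only if, for each $\delta$, the $\delta$-component of a basepoint carries a volume, defined by a weighted uniformly bounded cover, that at most doubles when a set is replaced with its $\delta$-neighbourhood. An equivalent criterion uses a random bounded set. Examples show that slow growth of balls is not sufficient, even for invariant metrics on groups, and that the weights cannot be omitted. As an application, every coarsely connected space of zero coarse entropy is exact and embeds coarsely into a Hilbert space.
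\end{abstract}

\maketitle

\section{Introduction}

Geller and Misiurewicz \cite{GM} introduced coarse entropy as a large-scale counterpart of topological entropy. Applied to the identity map of a metric space $X$, it measures the exponential growth of the number of paths with steps of size at most $\delta$ that can be told apart at an arbitrarily poor resolution. Geller, Misiurewicz and Sawicki \cite{GMS} showed that the resulting number $h_\infty(X)$ is a coarse invariant with only two possible values, zero and infinity.

Their main theorem decides between these values when $X$ has bounded geometry. Let $V_\delta(l)$ be the largest number of points that can be reached in $l$ steps of size at most $\delta$ from one point of the $\delta$-component of the basepoint. Then $h_\infty(X)=0$ precisely when $V_\delta$ is subexponential for every $\delta$ \cite[Theorem~5.4]{GMS}. They also settled the quasigeodesic case, where zero entropy forces $X$ to be coarsely equivalent to a space of bounded geometry \cite[Theorem~5.11]{GMS}. No such reduction exists in general \cite[Example~4.7]{GMS}, and we know of no later characterisation beyond these two classes.

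We characterise the dichotomy with no assumption on $X$. Cardinality is replaced by a \emph{coarse volume} $v$: one gives weights, not smaller than one, to the members of a uniformly bounded cover, and $v(A)$ is the infimal total weight of members covering $A$. Our main result, Theorem~\ref{main}, says that $h_\infty(X)=0$ if and only if for every $\delta>0$ there is a coarse volume on the $\delta$-component of the basepoint such that
\[
v(B(A,\delta))\le 2\,v(A)\qquad\text{for all subsets $A$ of this component,}
\]
where $B(A,\delta)$ is the $\delta$-neighbourhood of $A$. Equivalently, the analogue of $V_\delta$ for coarse volumes can be given an arbitrarily small exponential growth rate. A third equivalent condition is that for every $\delta$ there is a random set $S$ of uniformly bounded diameter, containing the basepoint with positive probability, such that
\[
\PP\big(S\cap B(A,\delta)\ne\emptyset\big)\le 2\,\PP(S\cap A\ne\emptyset)\qquad\text{for all }A\subseteq X.
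\]

The simpler criteria suggested by the case of bounded geometry are false. Example~\ref{ex:group} is a group with an invariant metric in which the points reachable in $l$ steps are covered by $O(l^2)$ sets of a fixed diameter, and yet the coarse entropy is infinite. So one cannot look only at balls. Examples~\ref{ex:infimum} and~\ref{ex:weights} have zero coarse entropy, but in the former no single coarse volume grows subexponentially, and in the latter every coarse volume with bounded weights has infinite growth rate.

As a consequence of the main theorem, a coarsely connected space of zero coarse entropy is exact in the sense of Dadarlat and Guentner \cite{DG}, and so it embeds coarsely into a Hilbert space (Corollary~\ref{exact}). For spaces of bounded geometry, this corresponds to Tu's theorem that subexponential growth implies property~A \cite{Tu}.

The difficult implication is the construction of a volume from zero entropy. Zero entropy allows us to approximate a path once all of it is known, whereas a weighted cover has to follow the path step by step, without any accumulation of errors. We bridge this gap by finding bounded F\o lner sets for all finitely supported measures. This is the uniform local amenability of Brodzki, Niblo, \v Spakula, Willett and Wright \cite{BNSWW}. Their derivation of it from property~A uses bounded geometry. We derive it from zero entropy, by estimating in two ways the information carried by noisy observations of a suitably steered random path.

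Section~\ref{sec:entropy} recalls the definition of coarse entropy. In Section~\ref{sec:volumes}, we introduce coarse volumes and regular random sets and prove that they control the entropy. Section~\ref{sec:examples} contains the three examples. In Section~\ref{sec:theorems}, which does not depend on the examples, we construct the F\o lner sets (Section~\ref{s:folner}) and prove the characterisation and its consequences (Section~\ref{s:main}).

\section{The coarse entropy of a metric space}\label{sec:entropy}

Throughout, $(X,d)$ is a metric space with a basepoint $x_0$. We write $\NN=\{1,2,\ldots\}$ and $\NN_0=\NN\cup\{0\}$. Balls are closed, and $B(A,r)=\bigcup_{a\in A}B(a,r)$ for $A\subseteq X$. Thus $B(A,r)$ meets $A'$ if and only if $A$ meets $B(A',r)$. A set is \emph{$R$-separated} if its distinct elements are at least $R$ apart.

A \emph{$\delta$-path of length $n$} is a sequence $(y_0,\ldots,y_n)$ with $d(y_{t-1},y_t)\le\delta$ for all $t$. We denote by $B_\delta(A,l)$ the set of endpoints of $\delta$-paths of length $l$ starting in $A$, and we omit the braces when $A$ is a singleton. The \emph{$\delta$-component} of $x$ is $[x]_\delta=\bigcup_l B_\delta(x,l)$. The space is \emph{$\delta$-connected} if $X=[x_0]_\delta$, and \emph{coarsely connected} if this holds for some $\delta$.

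The distance between two sequences of the same length is $\max_t d(y_t,y'_t)$. Let $s(n,R,\delta,x_0)$ be the supremum of the cardinalities of $R$-separated sets of $\delta$-paths of length $n$ starting at $x_0$. It is nondecreasing in $n$ and $\delta$ and nonincreasing in $R$. Put
\[
h(\delta,R)=\limsup_{n\to\infty}\frac1n\log s(n,R,\delta,x_0),\qquad h(\delta)=\lim_{R\to\infty}h(\delta,R).
\]
The \emph{coarse entropy} of $X$ is $h_\infty(X)=\lim_{\delta\to\infty}h(\delta)$. It does not depend on $x_0$, and it vanishes if and only if $h(\delta)=0$ for every $\delta$.

\begin{lem}[{\cite[Lemma~2.7]{GMS}}]\label{zeroinf}
If $h_\infty(X)$ is finite, then it is zero.
\end{lem}

We will use two simple observations repeatedly.

\begin{lem}\label{prepend}
Let $Y\subseteq[x_0]_\delta$ be finite and nonempty, and let $O_n$ be $R$-separated sets of $\delta$-paths of length $n$ starting in $Y$. Then $\limsup_n\frac1n\log|O_n|\le h(\delta,R)$. If $h(\delta,R)<\infty$, then every $O_n$ is finite.
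\end{lem}
\begin{proof}
Join $x_0$ to the points of $Y$ by $\delta$-paths of a common length $L$. Prepending them gives $|O_n|\le s(n+L,R,\delta,x_0)$.
\end{proof}

\begin{lem}\label{sampling}
Let $l\in\NN$, $D\ge0$ and $C,\kappa\ge1$. Assume that for every $n$ the $\delta$-paths of length $nl$ starting at $x_0$ can be divided into at most $C\kappa^n$ classes so that two paths in one class are at most $D$ apart at all times divisible by $l$. Then $h(\delta)\le\frac1l\log\kappa$.
\end{lem}
\begin{proof}
Each class has diameter at most $D+2\delta l$, so $s(nl,R,\delta,x_0)\le C\kappa^n$ for all larger $R$.
\end{proof}

\section{Coarse volumes}\label{sec:volumes}

\begin{defi}
Let $\cU$ be a cover of a metric space $Y$ by nonempty subsets whose diameters have a finite supremum, called the \emph{mesh}. Let $w\colon\cU\to[1,\infty)$ be any function. The \emph{coarse volume} on $Y$ given by the weighted cover $(\cU,w)$ is
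\[
v(A)=\inf\Big\{\sum_{U\in\cC}w(U) : \cC\subseteq\cU\text{ is finite and covers }A\Big\}\in[0,\infty].
\]
\end{defi}

A coarse volume is monotone and finitely subadditive. It is finite on points and at least one on nonempty sets.

\begin{defi}
For a coarse volume $v$ on $[x_0]_\delta$, define
\[
V^v_\delta(l)=\sup_{0<v(A)<\infty}\frac{v(B_\delta(A,l))}{v(A)},\qquad
\gamma^v_\delta=\lim_{l\to\infty}\frac1l\log V^v_\delta(l)\in[0,\infty].
\]
\end{defi}

The function $V^v_\delta$ is nondecreasing and submultiplicative, so the limit exists and $\gamma^v_\delta\le\log V^v_\delta(1)$. Subadditivity and the inequality $v(U)\le w(U)$ give
\begin{equation}\label{eq:members}
V^v_\delta(l)=\sup_{U\in\cU}\frac{v(B_\delta(U,l))}{w(U)}.
\end{equation}
In particular, if $\cU$ consists of singletons of weight one, then $v$ is the counting measure and $V^v_\delta$ is the function $V_\delta(l)=\sup_{x\in[x_0]_\delta}|B_\delta(x,l)|$ of \cite{GMS}.

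\begin{lem}\label{chains}
For every coarse volume $v$ on $[x_0]_\delta$ we have $h(\delta)\le\gamma^v_\delta$.
\end{lem}
\begin{proof}
Let $l\in\NN$ and $V^v_\delta(l)<\kappa<\infty$. For each $U\in\cU$ choose a finite family $\cC(U)\subseteq\cU$ that covers $B_\delta(U,l)$ and has total weight at most $\kappa w(U)$. Fix $U_0\in\cU$ containing $x_0$, and call $(U_0,\ldots,U_n)$ a \emph{chain of length $n$} if $U_t\in\cC(U_{t-1})$ for $1\le t\le n$. By induction, the sum of $w(U_n)$ over these chains is at most $\kappa^nw(U_0)$. Since $w\ge1$, there are at most $\kappa^nw(U_0)$ of them. For every $\delta$-path $(y_t)$ of length $nl$ starting at $x_0$ there is a chain with $y_{tl}\in U_t$ for all $t$. Lemma~\ref{sampling} gives $h(\delta)\le\frac1l\log\kappa$.
\end{proof}

\begin{lem}\label{balls}
Let $v$ be a coarse volume on $[x_0]_\delta$ of mesh less than $R$, and let $x\in[x_0]_\delta$. Then every $R$-separated set $Z\subseteq B_\delta(x,l)$ has at most $V^v_\delta(l)^2$ elements.
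\end{lem}
\begin{proof}
No member of the cover contains two points of $Z$, so
\[
\sum_{z\in Z}v(\{z\})\le v(B_\delta(x,l))\le V^v_\delta(l)\,v(\{x\}).
\]
Also $v(\{x\})\le V^v_\delta(l)\,v(\{z\})$ for each $z\in Z$, because $x\in B_\delta(z,l)$.
\end{proof}

\begin{defi}
Let $\delta>0$ and $\lambda>1$. A random subset $S$ of $X$ is \emph{$(\delta,\lambda)$-regular} if it takes countably many values, these values have uniformly bounded diameters, $\PP(x_0\in S)>0$, and
\[
\PP\big(S\cap B(A,\delta)\ne\emptyset\big)\le\lambda\,\PP(S\cap A\ne\emptyset)\qquad\text{for all }A\subseteq X.
\]
\end{defi}

For such a set, $\PP(x\in S)\le\lambda\PP(y\in S)$ whenever $d(x,y)\le\delta$. Hence
\begin{equation}\label{eq:harnack}
\PP(y\in S)\ge\lambda^{-n}\,\PP(x_0\in S)>0\qquad\text{for }y\in B_\delta(x_0,n).
\end{equation}

\begin{prop}\label{volumeToRandom}
If $V^v_\delta(1)<\lambda$ for some coarse volume $v$ on $[x_0]_\delta$, then there is a $(\delta,\lambda)$-regular random set.
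\end{prop}
\begin{proof}
Take the chains from the proof of Lemma~\ref{chains} with $l=1$ and $V^v_\delta(1)<\kappa<\lambda$. Give each chain of length $n\ge0$ the mass $\lambda^{-n}$. The total mass is finite, so after normalising we get a random chain. Let $S$ be its last member.

If the last member $U_n$ of a chain meets $B(A,\delta)$, then $B(U_n,\delta)$ meets $A$, so some $U_{n+1}\in\cC(U_n)$ meets $A$. Appending one such $U_{n+1}$ is an injective operation on chains, and it divides the mass by $\lambda$. This proves the required inequality. The chain of length zero gives $\PP(x_0\in S)>0$.
\end{proof}

The next proof uses the familiar method of carving out sets in a random order, as in \cite{CKR}.

\begin{prop}\label{randomToZero}
Let $\lambda>1$. If there is a $(\delta,\lambda)$-regular random set for every $\delta>0$, then $h_\infty(X)=0$.
\end{prop}
\begin{proof}
Fix $\delta$ and a $(\delta,\lambda)$-regular set $S$, and write $\mu(A)=\PP(S\cap A\ne\emptyset)$. Let $R\ge\delta$ bound the diameter of $S$, and let $S'$ be an $(R,\lambda)$-regular set of diameter at most $D$. Take independent copies $S'_1,S'_2,\ldots$ of $S'$ and put
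\[
C_i=S'_i\setminus\bigcup_{j<i}B(S'_j,R).
\]
Points in different sets $C_i$ are more than $R$ apart. A point $x\in[x_0]_\delta$ lies in $\bigcup_iC_i$ if the first $S'_i$ that meets $B(x,R)$ contains $x$. By \eqref{eq:harnack} for $S'$, such a first set exists almost surely, and by regularity it contains $x$ with probability at least $1/\lambda$.

Let $O$ be a finite $(D+1)$-separated set of $\delta$-paths of length $n$ starting at $x_0$. Repeat the construction independently to get families $(C^t_i)_i$ for $t=1,\ldots,n$. By taking expectations, we can fix an outcome in which at least $\lambda^{-n}|O|$ paths $(y_t)\in O$ have an itinerary, that is, a sequence $(i_1,\ldots,i_n)$ with $y_t\in C^t_{i_t}$ for $1\le t\le n$. Distinct paths in $O$ have distinct itineraries.

Put $E(\emptyset)=\{x_0\}$ and $E(i_1,\ldots,i_t)=B(E(i_1,\ldots,i_{t-1}),\delta)\cap C^t_{i_t}$. For a given $t$, a value of $S$ meets at most one set $C^t_i$. Therefore
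\[
\sum_{i_t}\mu(E(i_1,\ldots,i_t))\le\mu\big(B(E(i_1,\ldots,i_{t-1}),\delta)\big)\le\lambda\,\mu(E(i_1,\ldots,i_{t-1})),
\]
and the sum of all $\mu(E(i_1,\ldots,i_n))$ is at most $\lambda^n\mu(\{x_0\})$. The set corresponding to the itinerary of a path contains the endpoint of that path, so by \eqref{eq:harnack} it contributes at least $\lambda^{-n}\mu(\{x_0\})$. Hence $|O|\le\lambda^{3n}$. Thus $h(\delta)\le3\log\lambda$ for every $\delta$, and Lemma~\ref{zeroinf} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We will prove that $h_\infty(X)=0$ if and only if $\inf_v\gamma^v_\delta=0$ for every $\delta$. The examples below rule out three simplifications of this criterion:
\begin{itemize}[---]
\item testing the growth only on balls (Section~\ref{s:balls}),
\item asking for one volume with $\gamma^v_\delta=0$ (Section~\ref{s:inf}),
\item using covers without weights (Section~\ref{s:weights}).
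\end{itemize}
All three spaces are countable, $1$-connected weighted graphs, in which the distance between two vertices is the least weight of a path joining them. Two of them come from the following variant of the lamplighter construction.

\begin{defi}\label{lamps}
Let $T$ be a tree with path metric $d_T$, let $I$ be a countable set of \emph{lamps}, and let $\sigma\colon T\times I\to\NN_0$. We call $\sigma(u,i)$ the \emph{visibility} of $i$ from $u$. The vertices of $X(T,I,\sigma)$ are the pairs $(u,b)$, where $u\in T$ and $b\colon I\to\{0,1\}$ is finitely supported. If $u,u'$ are adjacent, then $(u,b)$ and $(u',b)$ are joined by an edge of weight $1$. If $b\ne b'$, then $(u,b)$ and $(u,b')$ are joined by an edge of weight $1+\max\{\sigma(u,i): b(i)\ne b'(i)\}$.
\end{defi}

For $j,l\in\NN$, the definition gives the following.
\begin{enumerate}[(L1)]
\item If $b$ and $b'$ agree on all lamps of visibility at least $j$ from $u$, then $d((u,b),(u,b'))\le j$.
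\item If $(u',b')\in B_j((u,b),l)$, then $d_T(u,u')\le jl$. Moreover, every lamp on which $b$ and $b'$ differ has visibility less than $j$ from some vertex within distance $jl$ of $u$.
\end{enumerate}

For a tree $T$, write $\beta_T(r)=\sup_{u\in T}|B_T(u,r)|$.

\begin{lem}\label{trees}
Let $T$ be a tree with degrees at most $4$. Assume that, after discarding finitely many of them, the vertices of degree at least $3$ form an $s$-separated set. Then $\limsup_r\frac1r\log\beta_T(r)\le\frac{\log3}{s}$.
\end{lem}
\begin{proof}
There is a constant $C$ such that a geodesic of length at most $r$ contains at most $C+r/s$ vertices of degree at least $3$. Hence $\beta_T(r)\le4(r+1)3^{C+r/s}$.
\end{proof}

\subsection{Infinite coarse entropy of a group with slowly growing balls}\label{s:balls}

\begin{longEx}\label{ex:group}
Choose integers $n_{k,j}$ for $1\le j\le k$ in the order
\[
n_{1,1},\ n_{2,2},\ n_{2,1},\ n_{3,3},\ n_{3,2},\ n_{3,1},\ \ldots
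\]
so that each is at least $2^\Sigma$, where $\Sigma$ is the sum of $2n+1$ over all earlier terms $n$. In particular, $n_{k,k}\ge k$ and $n_{k,j}\ge2n_{k,j+1}$. Let $X=X(\ZZ,\NN\times\ZZ,\sigma)$, where for $j\in\NN$
\[
\sigma(u,(k,i))\ge j\iff j\le k\ \text{ and }\ |i-u|\le n_{k,j}.
\]
The visibility depends only on $k$ and $i-u$, so $X$ is the group $(\bigoplus_\NN\ZZ/2\ZZ)\wr\ZZ$ with a left-invariant metric.
\end{longEx}

\begin{claim}
For all $x\in X$ and $j,l\in\NN$, the set $B_j(x,l)$ is covered by at most $6j^2l^2$ sets of diameter at most $j+1$. However, $h_\infty(X)=\infty$.
\end{claim}
\begin{proof}
By homogeneity we can take $x=x_0=(0,0)$. Let $(u,b)\in B_j(x_0,l)$. There are $2jl+1$ possible values of $u$. By (L1), it suffices to show that for a fixed $u$ there are at most $2jl$ possible restrictions of $b$ to the lamps of visibility at least $j+1$ from $u$.

Let $(k,i)$ be such a lamp, with $b(k,i)=1$. Then $k>j$ and $|i-u|\le n_{k,j+1}$. By (L2), there is $u'$ with $|u'-u|\le jl$ and $|i-u'|>n_{k,j}$. Hence $jl\ge n_{k,j}-n_{k,j+1}\ge n_{k,j}/2$. If no $k>j$ satisfies $n_{k,j}\le2jl$, the restriction of $b$ is therefore zero. Otherwise, let $K$ be the largest such $k$. The restriction is supported in a set of lamps, determined by $u$, of cardinality at most
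\[
\sum_{k=j+1}^K(2n_{k,j+1}+1)\le\log_2n_{K,j}\le\log_2(2jl).
\]
This proves the first assertion.

Now fix $k$ and put $N=n_{k,1}+1$. To a word $(a_0,\ldots,a_{m-1})\in\{0,1\}^m$ assign the following $1$-path of length $2m+N$ starting at $x_0$. At each position $u=0,\ldots,m-1$, switch the lamp $(k,u+N)$ if $a_u=1$, wait if $a_u=0$, and then step to the right. Finish with $N$ more steps to the right. If two words differ at $u$, their paths arrive at the position $u+N$ simultaneously, with different states of the lamp $(k,u+N)$. This lamp has visibility $k$ from all positions within distance $k$ of $u+N$, so by (L2) the paths are more than $k$ apart. Thus $h(1,k)\ge\frac12\log2$ for all $k$, and $h_\infty(X)=\infty$ by Lemma~\ref{zeroinf}.
\end{proof}

\subsection{Zero coarse entropy without a subexponential volume}\label{s:inf}

\begin{longEx}\label{ex:infimum}
For $k\in\NN$, let $T_k$ be the infinite rooted binary tree with every edge subdivided into $k$ edges. Let $T$ be the ray $\NN_0$ with the root of $T_k$ attached at $k^2$ for every $k$. To obtain $X$, add an edge of weight $k$ between any two distinct nonadjacent vertices of $T_k$.
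\end{longEx}

\begin{claim}
We have $h_\infty(X)=0$, but $\gamma^v_1>0$ for every coarse volume $v$ on $X$.
\end{claim}
\begin{proof}
Fix integers $s>\delta\ge1$, and let $T'$ be obtained from $T$ by collapsing each $T_k$ with $k<s$ to its root. The collapse moves points of $X$ by less than $s$. It sends $\delta$-paths in $X$ to $\delta$-paths for the path metric of $T'$, because the remaining added edges have weight greater than $\delta$. Classifying paths by their collapsed positions at times divisible by $l$, we get $h(\delta)\le\frac1l\log\beta_{T'}(\delta l)$ from Lemma~\ref{sampling}. Lemma~\ref{trees} now gives $h(\delta)\le\frac\delta s\log3$, and $s$ is arbitrarily large.

The $2^n$ vertices of $T_k$ at depth $kn$ form a $k$-separated subset of $B_1(k^2,kn)$. If $k$ exceeds the mesh of $v$, then Lemma~\ref{balls} gives $\gamma^v_1\ge\frac{\log2}{2k}$.
\end{proof}

\subsection{Zero coarse entropy without bounded weights}\label{s:weights}

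The building block of the last example is adapted from the integrality gap construction of Halperin, Kortsarz, Krauthgamer, Srinivasan and Wang \cite{HKKSW} for the group Steiner tree problem.

\begin{longEx}\label{ex:weights}
For $k\ge2$, let $\Theta_k$ be the full rooted $2^k$-ary tree of height $k^5$, and let $e_k$ be the number of its edges. Call its vertices \emph{nodes}, and write $|a|$ for the level of a node $a$. Let $I_k$ be the set of pairs $(\omega,r)$, where $\omega$ is a set of edges of $\Theta_k$ and $r\in\{1,\ldots,k^7\}$. Let $J_a\subseteq I_k$ consist of the pairs for which $\omega$ contains all edges between the root and $a$. Then
\[
|J_a|=k^7\ell_a,\qquad\text{where }\ell_a=2^{e_k-|a|}\ge k.
\]

For each node $a$ that is not a leaf, replace the edges to its children by a full binary tree of height $k$ whose root is $a$ and whose leaves are these children. Subdivide each edge of this binary tree into $\ell_a/2$ edges. Call the resulting tree $T_k$. The path in $T_k$ to a node $c$ from its parent node has $k\ell_c$ edges, and the final segments of length $\ell_c$ of these paths are pairwise edge-disjoint. We say that $u\in T_k$ lies \emph{below} $a$ if $a$ is on the geodesic from the root to $u$.

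Let $T$ be the ray $\NN_0$ with the root of $T_k$ attached at $k^2$, and let $I=\bigsqcup_kI_k$. For $i\in I_k$ and $u\in T_k$, let $\sigma(u,i)$ be the largest $j\in\{0,\ldots,k\}$ such that $u$ lies below a node $a$ with $|a|=jk^4$ and $i\in J_a$. For $i\in I_k$ and $u\notin T_k$, let $\sigma(u,i)=0$. Put $X=X(T,I,\sigma)$ and $x_0=(0,0)$.
\end{longEx}

We need an estimate for critical percolation on subtrees of $\Theta_k$. It is a form of the conductance bound of Lyons \cite{Lyons}, and we include the short proof.

\begin{lem}\label{percolation}
Let $a$ be a node of $\Theta_k$, let $M$ be a set of its descendants at level $|a|+k^4$, and let $\Lambda$ be the subtree of $\Theta_k$ spanned by $M\cup\{a\}$. Then
\[
\Big|\bigcup_{c\in M}J_c\Big|\le\frac4k\sum_{c\in\Lambda\setminus\{a\}}\ell_c.
\]
\end{lem}
\begin{proof}
For $c\in\Lambda$, let $q_c$ be the proportion of elements of $J_c$ that lie in $J_{c'}$ for some $c'\in M$ below $c$. Put $t_c=|a|+k^4-|c|$, and let $W_c$ be the sum of $2^{|c|-|c'|}$ over the proper descendants $c'$ of $c$ in $\Lambda$. In what follows, $c'$ ranges over the children of $c$ in $\Lambda$.

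If $t_c>0$, independence gives $1-q_c=\prod_{c'}(1-q_{c'}/2)$. Let
\[
g(q)=\frac q{2-q}=\tanh\big(-\tfrac12\log(1-q)\big),\qquad G_c=g(q_c).
\]
Since $\tanh$ is subadditive on $[0,\infty)$ and $g(q/2)=g(q)/(2+g(q))$, we get $G_c\le\sum_{c'}G_{c'}/(2+G_{c'})$. For $G\ge0$ we have $(t+1)^2G/(2+G)\le t^2G/2+1$, as this is equivalent to $(tG-2)^2\ge0$. It follows by induction on $t_c$ that $t_c^2G_c\le2W_c$, the inductive step being
\[
t_c^2G_c\le\sum_{c'}\big(\tfrac12t_{c'}^2G_{c'}+1\big)\le\sum_{c'}(W_{c'}+1)=2W_c.
\]
Thus $q_a\le2G_a\le4W_a/k^8$. Finally, $|J_a|W_a=k^7\sum_{c\in\Lambda\setminus\{a\}}\ell_c$.
\end{proof}

\begin{claim}
The space $X$ from Example~\ref{ex:weights} has $h_\infty(X)=0$, but $\gamma^v_1=\infty$ for every coarse volume $v$ on $X$ given by bounded weights.
\end{claim}
\begin{proof}
\emph{The entropy vanishes.} Fix $j,l\in\NN$ and an integer $s\ge jl+2$. For a $j$-path of length $nl$ starting at $x_0$, denote its position at time $tl$ by $(u_t,b_t)$. There are at most $\beta_T(jl)^n$ possible sequences $(u_t)$. Fix one of them. We count the possibilities for the values $b_t(i)$ over all pairs $(t,i)$ with $\sigma(u_t,i)\ge s$.

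For such a pair, $u_t$ lies in some $T_k$ with $k\ge s$, below a node $a$ of level $(j+1)k^4$. By a \emph{visit} to such a node $a$ we mean a maximal interval of indices $t$ for which $u_t$ lies below $a$. The visits are disjoint subsets of $\{1,\ldots,n\}$. During a visit, all vertices within distance $jl<k$ of $u_t$ lie below the ancestor of $a$ at level $jk^4$. Every lamp in $J_a$ has visibility at least $j$ from these vertices. By (L2), the restriction of $b_t$ to $J_a$ is constant during the visit.

Suppose that the visit consists of $r$ indices. The geodesics $[u_{t-1},u_t]$, for $t$ in the visit, form a subtree of $T$ that contains $a$ and has at most $jlr$ edges. Let $M$ be the set of nodes of level $(j+2)k^4$ in this subtree that lie below $a$. Every lamp that has visibility at least $s\ge j+2$ from some $u_t$ in the visit belongs to $\bigcup_{c\in M}J_c\subseteq J_a$. By Lemma~\ref{percolation} and the disjointness of the final segments, this union has at most $4jlr/s$ elements.

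Hence there are at most $2^{4jln/s}$ possibilities in total. By (L1) and Lemma~\ref{sampling},
\[
h(j)\le\frac1l\log\beta_T(jl)+\frac{4j}s\log2.
\]
Let $s\to\infty$ and then $l\to\infty$. Lemma~\ref{trees} applies to $T$ with every separation constant, so $h(j)=0$.

\smallskip\emph{Bounded weights fail.} Suppose that $v$ is given by $(\cU,w)$ with $w$ bounded and that $\gamma^v_1<\infty$. Then $V^v_1(1)<\infty$, so there is a constant $C$ such that for each $U\in\cU$ the set $B(U,1)$ is covered by a family $\cC(U)\subseteq\cU$ with at most $2^C$ members. Let $k$ be so large that the mesh is at most $k-1$, and let $a_0$ be the root of $T_k$. Fix $U^*\in\cU$ containing $(a_0,0)$.

Let $b$ be uniformly random on $I_k$ and zero on the other lamps. Then $(a_0,b)\in B(U^*,1)$. By a fixed deterministic rule, choose $U_{a_0}\in\cC(U^*)$ containing $(a_0,b)$. Going down each edge of $T_k$, from $u$ to $u'$, choose $U_{u'}\in\cC(U_u)$ containing $(u',b)$. For a node $a$, let $\mathbf U_a$ be the list of the sets $U_u$ along the geodesic $[a_0,a]$, and put
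\[
\rho_a=1-\frac{\mathrm H\big(b|_{J_a}\,\big|\,\mathbf U_a\big)}{|J_a|},
\]
where $\mathrm H$ is Shannon entropy in bits. We have $\rho_{a_0}\le C/|I_k|\le C/k$. If $a$ is a leaf, the lamps in $J_a$ have visibility at least $k-1$ from all vertices within distance $k-1$ of $a$. By (L2), the set $U_a$ then determines $b|_{J_a}$, so $\rho_a=1$.

Let $a$ be a node that is not a leaf. Order $J_a$ linearly, and for $i\in J_a$ put
\[
\alpha_i=1-\mathrm H\big(b(i)\,\big|\,\mathbf U_a,\ (b(i'))_{i'\in J_a,\,i'<i}\big)\in[0,1].
\]
By the chain rule, $\sum_{i\in J_a}\alpha_i=\rho_a|J_a|$. Let $c$ be a child of $a$. Conditioning decreases entropy, so $\mathrm H(b|_{J_c}\mid\mathbf U_a)\ge\sum_{i\in J_c}(1-\alpha_i)$. Given $\mathbf U_a$, the list $\mathbf U_c$ has at most $2^{Ck\ell_c}$ values. Therefore
\[
\rho_c|J_c|\le\sum_{i\in J_c}\alpha_i+Ck\ell_c.
\]
Let $f_i$ be the proportion of children $c$ with $i\in J_c$. For uniformly random $i\in J_a$, this is the mean of $2^k$ independent fair bits, so the average of $|f_i-\frac12|$ is at most $\frac122^{-k/2}$. The average of $\sum_{i\in J_c}\alpha_i$ over the children is thus
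\[
\sum_{i\in J_a}\alpha_if_i\le\tfrac12|J_a|\big(\rho_a+2^{-k/2}\big).
\]
Since $|J_c|=\frac12|J_a|=k^7\ell_c$, some child satisfies $\rho_c\le\rho_a+2^{-k/2}+Ck^{-6}$. Descending in this way from the root to a leaf gives
\[
1\le C/k+k^5\big(2^{-k/2}+Ck^{-6}\big),
\]
which is false for large $k$.
\end{proof}

\section{Theorems}\label{sec:theorems}

\subsection{F\o lner sets}\label{s:folner}

We first show that zero entropy gives slowly varying unit vectors on finite subsets. The separation argument is of the kind used to relate Hilbert space embeddings to expanders; see \cite{Tessera}.

\begin{lem}\label{vectors}
Assume that $h_\infty(X)=0$, and let $R>0$ and $0<\eta<1$. There is $D$ such that for every finite nonempty $Y\subseteq[x_0]_R$ there are unit vectors $(\xi_y)_{y\in Y}$ in a finite-dimensional Euclidean space with
\[
\|\xi_x-\xi_y\|^2\le2\eta\ \text{ if }d(x,y)\le R,\qquad \xi_x\perp\xi_y\ \text{ if }d(x,y)>D.
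\]
\end{lem}
\begin{proof}
Choose $R'$ with $h(R,R')<-\log(1-\eta)$, and put $D=2R'+R$. Let $E=\{(x,y)\in Y^2:d(x,y)\le R\}$. For each function $f\colon Y\to[0,\infty)$ whose support has diameter at most $D$, define $q_f\in\RR^E$ by
\[
q_f(x,y)=2f(x)f(y)-(1-\eta)\big(f(x)^2+f(y)^2\big).
\]
The finite sums of these vectors form a convex cone. We claim that it contains a vector with all coordinates positive.

Otherwise, separating the cone from the open positive orthant gives a probability vector $m$ on $E$ with $\sum m(x,y)q_f(x,y)\le0$ for all such $f$. Each $q_f$ is symmetric, so we can take $m$ symmetric. Put $\pi(x)=\sum_ym(x,y)$, and let $P(x,y)=m(x,y)/\pi(x)$ on the support of $\pi$. This Markov operator is self-adjoint on $\ell^2(\pi)$. For every real function $f$ whose support has diameter at most $D$,
\[
|\langle f,Pf\rangle|\le\langle|f|,P|f|\rangle\le(1-\eta)\|f\|^2.
\]
Hence $\|1_AP1_A\|\le1-\eta$ for every set $A$ of diameter at most $D$.

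Let $(o_0,\ldots,o_n)$ be an $R$-path in $Y$, and put $A_t=B(o_t,R')\cap Y$. Each $A_{t-1}\cup A_t$ has diameter at most $D$. So the probability that the stationary Markov chain lies in $A_t$ at every time $t\le n$ is
\[
\big\langle1,(1_{A_0}P1_{A_1})\cdots(1_{A_{n-1}}P1_{A_n})1\big\rangle\le(1-\eta)^n.
\]
The trajectories of the chain are $R$-paths in $Y$. Consequently, a maximal $R'$-separated set of $R$-paths of length $n$ in $Y$ has at least $(1-\eta)^{-n}$ elements. By Lemma~\ref{prepend}, this contradicts the choice of $R'$ and proves the claim.

We obtain a map $F=(f_1,\ldots,f_k)\colon Y\to\RR^k$, whose coordinates have supports of diameter at most $D$, such that
\[
2\langle F(x),F(y)\rangle>(1-\eta)\big(\|F(x)\|^2+\|F(y)\|^2\big)\qquad\text{for }(x,y)\in E.
\]
Taking $x=y$ shows that $F(x)\ne0$. The vectors $\xi_x=F(x)/\|F(x)\|$ satisfy $\langle\xi_x,\xi_y\rangle\ge1-\eta$ on $E$, and they are orthogonal when $d(x,y)>D$.
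\end{proof}

We will observe these vectors through Gaussian noise. Given a finite family $(\xi_y)_{y\in Y}$ in $\RR^k$, let $\phi_y$ be the density of $\xi_y+g$, where $g$ is a standard Gaussian vector. Completing the square gives
\begin{equation}\label{eq:gauss}
\int\sqrt{\phi_x\phi_y}=e^{-\|\xi_x-\xi_y\|^2/8},\qquad\int\frac{\phi_x^2}{\phi_y}=e^{\|\xi_x-\xi_y\|^2}.
\end{equation}
Let $\mathbf y$ have law $p$ on $Y$, and let $Z=\xi_{\mathbf y}+g$ with $g$ independent of $\mathbf y$. Then $Z$ has density $\phi_p=\sum_yp(y)\phi_y$, and the conditional law of $\mathbf y$ given $Z$ is $p^Z(y)=p(y)\phi_y(Z)/\phi_p(Z)$. The mutual information of $\mathbf y$ and $Z$ is
\[
\cI(p)=\EE\log\frac{\phi_{\mathbf y}(Z)}{\phi_p(Z)}=\EE\log\frac{p^Z(\mathbf y)}{p(\mathbf y)}\ge0.
\]
We use Gibbs' inequality (relative entropy is nonnegative) and the log-sum inequality; see \cite[Chapter~2]{CT}. The next lemma is the classical comparison of mutual information with the cutoff rate.

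\begin{lem}\label{cutoff}
We have $\cI(p)\ge-\log\sum_{x,y}p(x)p(y)e^{-\|\xi_x-\xi_y\|^2/8}$.
\end{lem}
\begin{proof}
Apply Gibbs' inequality, conditionally on $Z$, to $p^Z$ and the probability vector proportional to $p(y)\sqrt{\phi_y(Z)}$. This gives
\[
\cI(p)\ge-\EE\log\sum_yp(y)\sqrt{\phi_y(Z)/\phi_{\mathbf y}(Z)}.
\]
Jensen's inequality and \eqref{eq:gauss} finish the proof.
\end{proof}

The following proposition is the main step. If a measure has no bounded F\o lner set, we can disperse a random point whenever its approximate position has become known. Observations of this point then keep producing information at a definite rate, which zero entropy forbids. The conditional laws evolve as in Eldan's stochastic localisation \cite{Eldan}, interleaved with the dispersing steps, and the quantity being estimated is Massey's directed information \cite{Massey}.

\begin{prop}\label{folner}
Assume that $h_\infty(X)=0$, and let $\delta>0$ and $\kappa>1$. There is $D$ such that for every nonzero finite measure $\nu$ with finite support in $[x_0]_\delta$ there is a nonempty set $A\subseteq\supp\nu$ of diameter at most $D$ with
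\[
\nu(B(A,\delta))\le\kappa\,\nu(A).
\]
\end{prop}
\begin{proof}
It suffices to treat $\kappa=16$ for all $\delta$. Indeed, choose $m\in\NN$ with $\kappa^m\ge16$, and let $A$ satisfy $\nu(B(A,m\delta))\le16\nu(A)$. The sets $A_i=B_\delta(A,i)$ satisfy $\nu(A_{i+1})\le\kappa\nu(A_i)$ for some $0\le i<m$, and we can take $A_i\cap\supp\nu$.

Choose $R\ge\delta$ with $h(\delta,R)\le\frac1{50}$. Let $D'$ be the constant from Lemma~\ref{vectors} for $R$ and $\eta=\frac1{100}$, and put $D=2D'$. Suppose that the conclusion fails for a probability measure $\nu$ with finite support $Y$. Then
\begin{equation}\label{eq:expansion}
\nu(B(A,\delta))\ge16\,\nu(A)\qquad\text{for all $A\subseteq Y$ of diameter at most $D$.}
\end{equation}
Fix vectors $(\xi_y)_{y\in Y}$ as in Lemma~\ref{vectors}. For a probability vector $p$ on $Y$, put
\[
\Phi(p)=\sum_yp(y)\log\frac{p(y)}{\nu(y)}\ge0.
\]

\smallskip\noindent\emph{Step 1: dispersing a bounded set.} Let $A\subseteq Y$ have diameter at most $D$. Inequality \eqref{eq:expansion} holds for all subsets of $A$. By the fractional form of Hall's marriage theorem, the measure $16\nu|_A$ can be transported to a measure dominated by $\nu$, with no mass moving further than $\delta$. Thus there is a stochastic matrix $Q_A$ on $Y$ such that $Q_A(x,y)=0$ for $d(x,y)>\delta$, $Q_A(x,x)=1$ for $x\notin A$, and
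\[
16\sum_{x\in A}\nu(x)Q_A(x,y)\le\nu(y)\qquad\text{for all }y\in Y.
\]
The measure $\nu'=16\nu|_A+\nu|_{Y\setminus A}$ satisfies $\nu'Q_A\le2\nu$. By the log-sum inequality,
\begin{equation}\label{eq:disperse}
\begin{aligned}
\Phi(pQ_A)-\log2&\le\sum_y(pQ_A)(y)\log\frac{(pQ_A)(y)}{(\nu'Q_A)(y)}\\
&\le\sum_xp(x)\log\frac{p(x)}{\nu'(x)}=\Phi(p)-p(A)\log16.
\end{aligned}
\end{equation}

Call $p$ \emph{concentrated} if $p(A)\ge\frac12$ for some $A\subseteq Y$ of diameter at most $D$. In that case put $Q(p)=Q_A$, where $A$ is the first such set in a fixed ordering. Otherwise, let $Q(p)$ be the identity matrix. If $p$ is not concentrated, then every ball of radius $D'$ has mass less than $\frac12$. Two independent samples from $p$ then have orthogonal vectors with probability at least $\frac12$, and Lemma~\ref{cutoff} gives
\begin{equation}\label{eq:spread}
\cI(p)\ge-\log\frac{1+e^{-1/4}}2>\frac1{10}.
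\end{equation}

\smallskip\noindent\emph{Step 2: a path that keeps producing information.} Put $p_0=\nu$, and let $\mathbf y_0$ have law $\nu$. Given $\mathbf y_t$ and $p_t$, do the following, using fresh randomness each time:
\begin{itemize}[---]
\item put $Z_t=\xi_{\mathbf y_t}+g_t$, where $g_t$ is a standard Gaussian vector,
\item draw $\mathbf y_{t+1}$ from the row of $Q(p_t)$ indexed by $\mathbf y_t$,
\item put $p_{t+1}=p_t^{Z_t}Q(p_t)$.
\end{itemize}
Then $(\mathbf y_t)$ is a $\delta$-path in $Y$, and $p_t$ is a function of $Z_{<t}=(Z_0,\ldots,Z_{t-1})$. By Bayes' formula and induction, $p_t$ is the conditional law of $\mathbf y_t$ given $Z_{<t}$. In particular, the conditional density of $Z_t$ given $Z_{<t}$ is $\phi_{p_t}$.

If $Z$ has density $\phi_p$, then $\EE\,p^Z=p$ and $\EE\,\Phi(p^Z)=\Phi(p)+\cI(p)$. So when $p_t$ is concentrated, \eqref{eq:disperse} gives
\[
\EE\big(\Phi(p_{t+1})\mid Z_{<t}\big)\le\Phi(p_t)+\cI(p_t)+\log2-\tfrac12\log16.
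\]
When $p_t$ is not concentrated, the left-hand side equals $\Phi(p_t)+\cI(p_t)$, and $7\cI(p_t)>\log2$ by \eqref{eq:spread}. In both cases,
\[
\EE\big(\Phi(p_{t+1})\mid Z_{<t}\big)\le\Phi(p_t)+8\,\cI(p_t)-\log2.
\]
Since $\Phi(p_0)=0\le\Phi(p_n)$, the sum $\cI_n=\sum_{t<n}\EE\,\cI(p_t)$ satisfies
\begin{equation}\label{eq:lower}
\cI_n\ge\frac{\log2}8\,n.
\end{equation}

\smallskip\noindent\emph{Step 3: the entropy bounds the information.} Let $O$ be a maximal $R$-separated set of $\delta$-paths $o=(o_0,\ldots,o_{n-1})$ in $Y$. The product $\prod_{t<n}\phi_{p_t}(Z_t)$ is the joint density of $Z_{<n}$, evaluated at $Z_{<n}$. Comparing it with another probability density by Gibbs' inequality, we get
\[
\cI_n=\EE\log\frac{\prod_{t<n}\phi_{\mathbf y_t}(Z_t)}{\prod_{t<n}\phi_{p_t}(Z_t)}
\le\EE\log\frac{\prod_{t<n}\phi_{\mathbf y_t}(Z_t)}{|O|^{-1}\sum_{o\in O}\prod_{t<n}\phi_{o_t}(Z_t)}.
\]
For $o\in O$, define
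\[
L_o=\prod_{t<n}\Big(1_{\{d(\mathbf y_t,o_t)\le R\}}\,\frac{\phi_{\mathbf y_t}(Z_t)}{\phi_{o_t}(Z_t)}\Big).
\]
By maximality, the path $(\mathbf y_t)_{t<n}$ is within distance $R$ of some $o\in O$. So the last fraction in the estimate of $\cI_n$ is at most $|O|\sum_oL_o$.

Fix $o\in O$, and condition on $\mathbf y_0,\ldots,\mathbf y_t$ and $Z_{<t}$. Then $Z_t$ has density $\phi_{\mathbf y_t}$. By \eqref{eq:gauss}, the factor of $L_o$ with index $t$ has conditional expectation at most $e^{2\eta}=e^{1/50}$. Hence $\EE L_o\le e^{n/50}$, and Jensen's inequality yields
\[
\cI_n\le\log\Big(|O|\sum_{o\in O}\EE L_o\Big)\le2\log|O|+\frac n{50}.
\]
Together with \eqref{eq:lower} and Lemma~\ref{prepend}, this gives
\[
\frac{\log2}8\le2h(\delta,R)+\frac1{50}\le\frac3{50}.
\]
The left-hand side exceeds $0.08$, a contradiction.
\end{proof}

Removing F\o lner sets one at a time, as in the proof of metric sparsification in \cite{BNSWW}, gives partitions whose thickened pieces overlap little on average.

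\begin{lem}\label{partition}
Assume that $h_\infty(X)=0$, and let $R>0$ and $\kappa>1$. There is $D$ with the following property. For every finite measure $\nu$ with finite support in $[x_0]_R$, every set $E\subseteq B(\supp\nu,R)$ has a finite partition into nonempty sets $E_i$ of diameter at most $D$ such that
\[
\sum_i\nu(B(E_i,R))\le\kappa\,\nu(X).
\]
\end{lem}
\begin{proof}
Let $D'$ be the constant from Proposition~\ref{folner} for $\delta=2R$ and $\kappa$, and put $D=D'+2R$. We use induction on $|\supp\nu|$. If $\nu=0$, then $E$ is empty. Otherwise, take $A$ as in that proposition and put $E_1=E\cap B(A,R)$. This set has diameter at most $D$, and
\[
\nu(B(E_1,R))\le\nu(B(A,2R))\le\kappa\,\nu(A).
\]
The $R$-neighbourhood of $E\setminus E_1$ is disjoint from $A$. So the inductive hypothesis applies to $E\setminus E_1$ and $\nu|_{X\setminus A}$, and the resulting pieces contribute at most $\kappa\nu(X\setminus A)$ to the sum. Add $E_1$ to them if it is nonempty.
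\end{proof}

\subsection{Arbitrary metric spaces}\label{s:main}

We can now construct the volumes. The weight of a set will be a discounted count of the paths that start in it.

\begin{thm}\label{volume}
Assume that $h_\infty(X)=0$. Then for all $\delta>0$ and $\lambda>1$ there is a coarse volume $v$ on $[x_0]_\delta$ with $V^v_\delta(1)<\lambda$.
\end{thm}
\begin{proof}
Choose $\kappa>1$ with $\kappa^3<\lambda$, and $R\ge\delta$ with $h(\delta,R)<\log\kappa$. For a nonempty $U\subseteq[x_0]_\delta$ and $n\ge0$, let $r_n(U)\in\NN\cup\{\infty\}$ be the least cardinality of a set $O\subseteq([x_0]_\delta)^{n+1}$ such that every $\delta$-path of length $n$ starting in $U$ is at distance at most $R$ from an element of $O$. Put
\[
w(U)=\sum_{n=0}^\infty\kappa^{-n}r_n(U)\ge1.
\]
By Lemma~\ref{prepend}, applied to maximal $R$-separated sets, $w$ is finite on singletons. Every $\delta$-path starting in $B(U,\delta)$ arises from a $\delta$-path starting in $U$ by deleting the first entry. Therefore $r_n(B(U,\delta))\le r_{n+1}(U)$, and
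\begin{equation}\label{eq:shift}
w(B(U,\delta))\le\kappa\,w(U).
\end{equation}

Let $D$ be the constant from Lemma~\ref{partition} for $R$ and $\kappa$. Let $\cU$ consist of all nonempty subsets of $[x_0]_\delta$ that have diameter at most $D$ and finite weight. It contains the singletons, so $(\cU,w)$ defines a coarse volume $v$.

Fix $U\in\cU$ and put $E=B(U,\delta)$. Choose sets $O_n$ realising $r_n(E)$. Let $\nu_n$ be the measure obtained by placing mass $\kappa^{-n}$ at the first entry of each element of $O_n$, and let $\nu=\sum_n\nu_n$. Then $\nu(X)=w(E)<\infty$. Let $E'\subseteq E$ be nonempty. To approximate the paths that start in $E'$, we need only those elements of $O_n$ whose first entry lies in $B(E',R)$. Hence $w(E')\le\nu(B(E',R))$.

Choose a partial sum $\nu'=\nu_0+\dots+\nu_N$ with $\nu(X)-\nu'(X)\le\kappa-1$. It has finite support. The term $\nu_0$ ensures that $\nu'(B(E',R))\ge1$ for every nonempty $E'\subseteq E$. Consequently, $E\subseteq B(\supp\nu',R)$ and
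\[
w(E')\le\nu'(B(E',R))+\kappa-1\le\kappa\,\nu'(B(E',R)).
\]
Let $(E_i)$ be the partition of $E$ given by Lemma~\ref{partition} for $\nu'$. Using \eqref{eq:shift}, we get
\[
\sum_iw(E_i)\le\kappa\sum_i\nu'(B(E_i,R))\le\kappa^2w(E)\le\kappa^3w(U).
\]
In particular, each $E_i$ belongs to $\cU$, and $v(B(U,\delta))\le\kappa^3w(U)$. By \eqref{eq:members}, $V^v_\delta(1)\le\kappa^3<\lambda$.
\end{proof}

This gives the characterisation announced in the introduction.

\begin{thm}\label{main}
Let $X$ be any metric space with a basepoint $x_0$, and let $\lambda>1$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $h_\infty(X)=0$;
\item for every $\delta>0$,
\[
\inf_v\ \lim_{l\to\infty}\frac1l\log V^v_\delta(l)=0,
\]
where $v$ ranges over the coarse volumes on $[x_0]_\delta$;
\item for every $\delta>0$ there is a coarse volume $v$ on $[x_0]_\delta$ such that $v(B(A,\delta))\le\lambda\,v(A)$ for all $A\subseteq[x_0]_\delta$;
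\item for every $\delta>0$ there is a $(\delta,\lambda)$-regular random subset of $X$.
\end{enumerate}
If these conditions fail, then $h_\infty(X)=\infty$.
\end{thm}
\begin{proof}
Assume (i). Theorem~\ref{volume} gives (iii), and together with Proposition~\ref{volumeToRandom} it gives (iv). Applied with constants tending to $1$, it also gives (ii), because $\gamma^v_\delta\le\log V^v_\delta(1)$.

Conversely, (ii) implies (i) by Lemma~\ref{chains}. By the same lemma, (iii) implies $h_\infty(X)\le\log\lambda$, and then (i) follows from Lemma~\ref{zeroinf}. Condition (iv) implies (i) by Proposition~\ref{randomToZero}. The last assertion is Lemma~\ref{zeroinf}.
\end{proof}

\begin{longRem}
Both characterisations from \cite{GMS} follow. Let $X$ have bounded geometry, and let $v$ have mesh less than $R$. Lemma~\ref{balls}, applied to a maximal $R$-separated set, gives $V_\delta(l)\le C\,V^v_\delta(l)^2$, where $C$ bounds the cardinalities of balls of radius $R$. So (ii) implies that every $V_\delta$ is subexponential. The converse follows by taking the counting measure for $v$. This is \cite[Theorem~5.4]{GMS}.

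Now let $X$ be quasigeodesic, with $h_\infty(X)=0$. There is $\delta$ such that $B(x,l)\subseteq B_\delta(x,l)$ for all $x\in X$ and $l\in\NN$. By (iii) and Lemma~\ref{balls}, a maximal $R$-separated subset of $X$ has bounded geometry when $R$ is large. This is \cite[Theorem~5.11]{GMS}.
\end{longRem}

A metric space is \emph{exact} \cite{DG} if for all $\delta,\eps>0$ there are functions $\varphi_i\colon X\to[0,1]$ with uniformly bounded supports such that $\sum_i\varphi_i=1$, and $\sum_i|\varphi_i(x)-\varphi_i(y)|\le\eps$ whenever $d(x,y)\le\delta$. Every exact space embeds coarsely into a Hilbert space, and for discrete spaces of bounded geometry exactness is equivalent to property~A \cite[Proposition~2.10]{DG}.

\begin{cor}\label{exact}
A coarsely connected metric space of zero coarse entropy is exact. In particular, a coarsely connected space with no coarse embedding into a Hilbert space has infinite coarse entropy.
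\end{cor}
\begin{proof}
Let $\delta$ be so large that $X=[x_0]_\delta$, and let $S$ be $(\delta,\lambda)$-regular. For each value $U$ of $S$, put $\varphi_U(x)=\PP(S=U\mid x\in S)$. By \eqref{eq:harnack} this is well defined. The function $\varphi_U$ is supported in $U$, and $\sum_U\varphi_U=1$.

If $d(x,y)\le\delta$, then each of the events $\{x\in S\}$ and $\{y\in S\}$ has conditional probability at least $1/\lambda$ given their union. So the law of $S$ conditioned on either event is within $\ell^1$-distance $2(1-1/\lambda)$ of its law conditioned on the union. Hence $\sum_U|\varphi_U(x)-\varphi_U(y)|\le4(1-1/\lambda)$, and $\lambda$ can be taken arbitrarily close to $1$.
\end{proof}

Coarse connectedness is needed here. A coarse disjoint union of expanders does not embed coarsely into a Hilbert space, but its coarse entropy is zero by \cite[Proposition~4.1]{GMS}.

\begin{thebibliography}{99}

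\bibitem{BNSWW} J. Brodzki, G. A. Niblo, J. \v Spakula, R. Willett, and N. Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. \textbf{7} (2013), 583--603.

\bibitem{CKR} G. C\u alinescu, H. Karloff, and Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem{DG} M. Dadarlat and E. Guentner, \emph{Uniform embeddability of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{612} (2007), 1--15; arXiv:math/0501495.

\bibitem{Eldan} R. Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{GM} W. Geller and M. Misiurewicz, \emph{Coarse entropy}, Fund. Math. \textbf{255} (2021), 91--109.

\bibitem{GMS} W. Geller, M. Misiurewicz, and D. Sawicki, \emph{Coarse entropy of metric spaces}, arXiv:2109.15172.

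\bibitem{HKKSW} E. Halperin, G. Kortsarz, R. Krauthgamer, A. Srinivasan, and N. Wang, \emph{Integrality ratio for group Steiner trees and directed Steiner trees}, SIAM J. Comput. \textbf{36} (2007), 1494--1511.

\bibitem{Lyons} R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{Massey} J. L. Massey, \emph{Causality, feedback and directed information}, Proc. Int. Symp. on Information Theory and its Applications, 1990, 303--305.

\bibitem{Tessera} R. Tessera, \emph{Coarse embeddings into a Hilbert space, Haagerup property and Poincar\'e inequalities}, J. Topol. Anal. \textbf{1} (2009), 87--100.

\bibitem{Tu} J.-L. Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France \textbf{129} (2001), 115--139.

\end{thebibliography}

\end{document}
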